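\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amscd}
\usepackage{enumerate}

\title{Rigidity of quotients by reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\git}{/\!\!/}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\st}{\mathrm{s}}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\GL}{\mathrm{GL}}
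\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We show, under three codimension conditions, that the first order
deformations of the anticanonical quotient of a smooth affine or Fano variety
$X$ by a reductive group $G$ are the $G$-invariant first order deformations of
$X$. The unstable locus may have any codimension. This extends to all reductive
groups the rigidity theorem of Schlessinger for finite quotients and the toric
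rigidity theorems of Altmann, Bien--Brion, de Fernex--Hacon and Totaro. Each of
the three bounds is optimal.
\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{sec:intro}

The first order deformations of a complex algebraic variety $Y$ are classified
by the vector space $T^1_Y:=\Ext^1_Y(\Omega_Y,\cO_Y)$, and $Y$ is called
\textbf{rigid} if this space is zero. There are two classical families of rigid
varieties that are allowed to be singular. Schlessinger \cite{Sc71} proved that
the quotient of a vector space by a finite group acting freely outside a subset
of codimension $3$ is rigid. The second family is toric. Altmann \cite{Al95}
showed that isolated $\mathbb{Q}$-Gorenstein toric singularities of dimension at
least $4$ are rigid. Toric Fano varieties are rigid if they are smooth (Bien and
Brion \cite{BB96}), if they are $\mathbb{Q}$-factorial and terminal (de Fernex
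and Hacon \cite{dFH11}), and more generally if they are smooth in codimension $2$
and $\mathbb{Q}$-factorial in codimension $3$ (Totaro \cite{Tot12}).

By Cox's construction \cite{Co95}, all these varieties are quotients of vector
spaces with respect to the anticanonical linearization, by groups whose identity
component is a torus. This raises the problem of finding a rigidity theorem for
quotients by arbitrary reductive groups which contains both families. Neither
method of proof carries over. Schlessinger's argument extends cohomology classes
across a subset of large codimension. For a group of positive dimension it
requires the set of non-stable points to have codimension at least $4$, which
already fails for $\PP^2=\C^3\git\Gm$. The toric arguments rely on the
combinatorics of cones or on Bott vanishing, and the latter fails for the
Grassmannian of planes in $\C^4$.

To state our solution we need some terminology. Let $G$ be a complex reductive
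group, not necessarily connected. We call a smooth $G$-variety $X$
\textbf{relatively Fano} if it has a projective equivariant morphism to an affine
$G$-variety and the line bundle $L:=\omega_X^{-1}$ is ample. Fano manifolds with a
$G$-action, smooth affine $G$-varieties and in particular $G$-modules are
relatively Fano. The bundle $L$ has a natural linearization, which defines the
semistable locus $X^{\sst}$ and the \textbf{anticanonical quotient}
\[
\pi\colon X^{\sst}\to Y:=\Proj \bigoplus_{m\ge 0}H^0(X,L^m)^G .
\]
Let $X^{\st}\subseteq X^{\sst}$ be the set of \textbf{stable} points, that is,
of points which have a finite stabilizer and whose orbit is closed in $X^{\sst}$.
Let $X^{\fr}\subseteq X^{\st}$ be the set of stable points with trivial
stabilizer. Their images are open subsets $Y^{\fr}\subseteq Y^{\st}$ of $Y$.
Finally, the \textbf{unipotent locus} $X^{\uni}$ is the set of points of $X$ that
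are fixed by a unipotent element $\neq 1$ of $G$. It is closed (see
Section~\ref{sec:notations}), and it is empty if the identity component $G^0$ is
a torus.

\subsection{Main results}
It turns out that the unipotent locus accounts for the whole difference between
tori and general reductive groups.

\begin{theorem} \label{thm:main}
Let $G$ be a reductive group and let $X$ be a relatively Fano $G$-variety whose
anticanonical quotient $Y$ is not empty. Assume that
\begin{enumerate}
\item[(R1)] $Y\setminus Y^{\fr}$ has codimension at least $3$ in $Y$;
\item[(R2)] $Y\setminus Y^{\st}$ has codimension at least $4$ in $Y$; and
\item[(R3)] $X^{\uni}$ has codimension at least $4$ in $X$.
\end{enumerate}
Then
\[
T^1_Y\simeq H^1(X,\Theta_X)^G,
\]
where $\Theta_X$ is the tangent sheaf. In particular, $Y$ is rigid if $X$ is a
$G$-module, a smooth affine variety or a flag variety.
\end{theorem}

No condition is imposed on the unstable locus $X\setminus X^{\sst}$, which may
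even contain divisors. For a finite linear group, (R2) and (R3) are vacuous and
we recover Schlessinger's theorem. For the Cox presentation of a toric variety
which is Fano, or affine and $\mathbb{Q}$-Gorenstein, (R3) is vacuous, $Y^{\fr}$ is
the smooth locus and $Y^{\st}$ is the simplicial locus, so we recover the toric
results quoted above. None of the three bounds can be lowered, and the
anticanonical linearization cannot be replaced by an arbitrary one
(Example~\ref{ex:sharp}). Moreover, (R3) cannot be dropped even when $Y$ is smooth
and projective: in the Appendix we construct a smooth Fano fourfold which is a
free anticanonical quotient of a vector space and is not rigid.

For rings of invariants the hypotheses can be read off from the stabilizers.

\begin{cor} \label{cor:linear}
Let $G\subseteq\GL(V)$ be a reductive group with $G^0\subseteq\SL(V)$ whose
general orbit in $V$ is closed. Assume that the vectors with nontrivial stabilizer
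form a set of codimension at least $3$, and that those with infinite stabilizer
form a set of codimension at least $5$. Then $\Spec\C[V]^G$ is rigid.
\end{cor}

When $G^0$ is semisimple, the general orbit is automatically closed because its
stabilizer is trivial \cite{Po70}. For projective $X$ we obtain all the formal
deformations of the quotient.

\begin{cor} \label{cor:versal}
In the situation of Theorem~\ref{thm:main}, assume that $X$ is projective. Then
$Y$ is unobstructed, and its formal semiuniversal deformation is the quotient of a
$G$-equivariant formal deformation of $X$.
\end{cor}

Theorem~\ref{thm:main} is deduced in Section~\ref{sec:formal} from a statement
about extending cohomology classes from $X^{\st}$ to $X$. Let $\fg$ be the Lie
algebra of $G$. The \textbf{tangent complex} of the action is
$\TT:=[\fg\otimes\cO_X\to\Theta_X]$, placed in degrees $-1$ and $0$. Its exterior
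power $\bigwedge^k\TT$ has the bundle $\bigwedge^{k-b}\Theta_X\otimes S^b\fg$ in
degree $-b$, for $0\le b\le k$.

\begin{theorem} \label{thm:extension}
Let $G$ be a reductive group and let $X$ be a relatively Fano $G$-variety with
$X^{\st}\neq\emptyset$. Put $c:=\codim(Y\setminus Y^{\st})$ and
$u:=\codim X^{\uni}$. Then the natural map
\[
H^i_{X^{\uni}}\bigl(X,\textstyle\bigwedge^k\TT\bigr)^G\longrightarrow
H^i_{X\setminus X^{\st}}\bigl(X,\textstyle\bigwedge^k\TT\bigr)^G
\]
is surjective for $i+k<c$. In particular, its target is zero for $i+k<\min(c,u)$.
\end{theorem}

The proof takes place on $X\times\fg$, with the Koszul complex $\cK_X$ of the
equation $\xi\cdot x=0$. In Section~\ref{sec:forms} we recall why the unstable
locus does not contribute to the invariant cohomology of $\cK_X\otimes L$. In
Section~\ref{sec:depth} we bound the contribution of the strictly semistable locus
by a depth estimate that holds for every smooth affine $G$-variety
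(Proposition~\ref{prop:depth}). The complexes $\bigwedge^k\TT$ are obtained from
$\cK_X\otimes L$ by imposing supports at the origin of $\fg$. Our vanishing
results persist when supports are imposed along the nilpotent cone, because that
cone is defined by invariant functions. Away from $X^{\uni}$ the two support
conditions have the same effect, and this proves Theorem~\ref{thm:extension}
(Section~\ref{sec:proof}). Section~\ref{sec:applications} contains the proofs of
the corollaries and some examples.

The closest earlier work on non-abelian groups that we know of is the following.
Christophersen and Kleppe \cite{CK19} compare the deformations of a good quotient
with invariant deformations. They allow singular schemes, and their hypotheses are
depth conditions along the locus that is removed. Belmans, Brecan, Franzen,
Petrella and Reineke \cite{BBFPR23} prove that fine moduli spaces of
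representations of acyclic quivers are rigid under a condition called strong ample
stability. They do so by checking the weight inequalities of Teleman's
quantization theorem \cite{Te00} on every unstable stratum. Their result allows
other linearizations, and so is not a special case of ours. Teleman's results on
equivariant differential forms \cite[Section~7]{Te00} are the basis of our
Section~\ref{sec:forms}. Torres \cite{Tor20} applied the quantization theorem to
Bott vanishing on certain smooth quotients.

\subsection{Formal proof of Theorem~\ref{thm:main}} \label{sec:formal}
We use the following standard fact throughout. If $D$ is a closed subset of a
Cohen--Macaulay variety $X$ and $\cE$ is a bounded complex of vector bundles in
degrees $\ge -p$, then
\begin{equation} \label{eq:codim}
H^j_D(X,\cE)=0\quad\text{for } j<\codim D-p.
\end{equation}

The variety $Y$ is Cohen--Macaulay by the Hochster--Roberts theorem \cite{HR74}.
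By (R1), the sheaves $\cH^j_{Y\setminus Y^{\fr}}(\cO_Y)$ vanish for $j\le 2$, so
$\Ext^1(\Omega_Y,\cO_Y)$ does not change when $Y$ is replaced by $Y^{\fr}$. Since
$X^{\fr}\to Y^{\fr}$ is a principal $G$-bundle \cite{Lu73}, the variety $Y^{\fr}$
is smooth and
\[
T^1_Y\simeq H^1(Y^{\fr},\Theta_Y)\simeq H^1(X^{\fr},\TT)^G .
\]
On $X^{\st}$ the complex $\TT$ is quasi-isomorphic to a vector bundle in degree
$0$. The fibers of $X^{\st}\to Y^{\st}$ all have dimension $\dim G$, so
$X^{\st}\setminus X^{\fr}$ has codimension at least $3$. By \eqref{eq:codim} we
get $H^1(X^{\st},\TT)\simeq H^1(X^{\fr},\TT)$.

By (R2), (R3) and Theorem~\ref{thm:extension} with $k=1$, we have
$H^i_{X\setminus X^{\st}}(X,\TT)^G=0$ for $i\le 2$. Hence
$H^1(X,\TT)^G\simeq H^1(X^{\st},\TT)^G$. Finally, $\cO_X=\omega_X\otimes L$ has no
higher cohomology, by Kodaira vanishing over an affine base. Therefore
$H^1(X,\Theta_X)\simeq H^1(X,\TT)$, and the theorem follows. \qed

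\subsection{Notations} \label{sec:notations}
Varieties are irreducible and defined over $\C$. The empty set has dimension
$-\infty$ and codimension $+\infty$. The cohomology of a complex of sheaves means
its hypercohomology. For an equivariant complex and $G$-stable supports it is a
rational $G$-module, so taking invariants under a reductive group preserves all
the exact sequences below. A \textbf{flag variety} is a projective variety that is
homogeneous under some connected linear algebraic group. We use Luna's \'etale
slice theorem \cite{Lu73} freely.

For $\xi\in\fg$ and $x\in X$ we write $\xi\cdot x$ for the value at $x$ of the
vector field defined by $\xi$. The cone of nilpotent elements
$\cN\subseteq[\fg,\fg]$ is the zero set in $\fg$ of the homogeneous invariant
polynomials of positive degree. A point $x$ lies in $X^{\uni}$ if and only if
$\xi\cdot x=0$ for some $\xi\in\cN\setminus\{0\}$. Since $\PP(\cN)$ is projective,
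$X^{\uni}$ is closed. It is disjoint from $X^{\st}$.

\section{Equivariant forms and the unstable locus} \label{sec:forms}

In this section and the next one, $G$ is a connected reductive group.

\subsection{The Koszul complex}
Let a linear algebraic group $H$, with Lie algebra $\fh$, act on a smooth variety
$X$. Then $(x,\xi)\mapsto\xi\cdot x$ is a section of the pull-back of $\Theta_X$
to $X\times\fh$. We denote its Koszul complex by $\cK_{X,H}$, and by $\cK_X$ when
$H=G$. We also view it as a complex on $X$. As such it has
$\Omega^a_X\otimes\C[\fh]$ in degree $-a$, and its differential is contraction
with $\xi\cdot x$.

We say that $\Omega^a_X\otimes S^b\fh^*$ has \textbf{level} $a+b$. The
differential preserves the level, and the part of level $p$ is a complex of
$H$-equivariant vector bundles on $X$ in degrees $-p,\ldots,0$. For a closed
$G$-stable subset $D\subseteq X$ and a $G$-linearized line bundle $M$, we put
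\[
\sH^j_D(X;M):=H^j_{D\times\fg}(X\times\fg,\cK_X\otimes M)^G
=H^j_D(X,\cK_X\otimes M)^G .
\]
We omit $D$ if $D=X$, and $M$ if $M=\cO_X$. These spaces are graded by the level,
which we indicate by a subscript.

\begin{lemma} \label{lem:koszul}
Let $X$ be a smooth $G$-variety.
\begin{enumerate}[(a)]
\item If all stabilizers are finite, then the part of level $p$ of $\cK_X$ is
quasi-isomorphic to $\Omega^p_{\hor}[p]$, where $\Omega^p_{\hor}$ is the $p$-th
exterior power of the kernel of $\Omega^1_X\to\fg^*\otimes\cO_X$.
\label{item:horizontal}
\item If $G$ acts on a flag variety $F$, then $\sH^j_D(X)_p$ is a direct summand
of $\sH^j_{D\times F}(X\times F)_p$. \label{item:summand}
\end{enumerate}
\end{lemma}

\begin{proof}
In case (\ref{item:horizontal}) the map $\Omega^1_X\to\fg^*\otimes\cO_X$ is
surjective. A local splitting identifies $\cK_X$ with the tensor product of
$\bigoplus_p\Omega^p_{\hor}[p]$ and the Koszul resolution of the origin of $\fg$.

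For (\ref{item:summand}), let $q\colon F\times\fg\to\fg$ be the projection. We
have $H^j(F,\Omega^a_F)=0$ for $j\ne a$. Hence $Rq_*\cK_F$ is a vector bundle in
degree $0$, and it is an iterated extension of the bundles
$H^a(F,\Omega^a_F)\otimes\cO_{\fg}$. Since $\fg$ is affine and $G\times\Gm$ is
reductive, these extensions split compatibly with the action of $G$ and with the
level. In particular $\cO_{\fg}$ is a direct summand of $Rq_*\cK_F$. Now
$\cK_{X\times F}$ is the tensor product of the pull-backs of $\cK_X$ and $\cK_F$.
By flat base change and the projection formula, its direct image on $X\times\fg$
is $\cK_X\otimes Rq_*\cK_F$, which has $\cK_X$ as a direct summand.
\end{proof}

\subsection{Generalities about the unstable strata} \label{sec:strata}
Let $X$ be a smooth $G$-variety that is projective over an affine $G$-variety, and
let $M$ be an ample $G$-linearized line bundle. We recall the stratification of
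Kempf, Hesselink, Kirwan and Ness; see \cite[Sections 12--13]{Kir84},
\cite[Section~1]{Te00} and \cite[Section~2.1]{HL15}.

The complement of $X^{\sst}(M)$ is a disjoint union of smooth $G$-stable
subvarieties $\Sigma_1,\ldots,\Sigma_m$ such that
$U_i:=X^{\sst}(M)\cup\Sigma_1\cup\dots\cup\Sigma_i$ is open in $X$ and $\Sigma_i$
is closed in $U_i$. To each stratum $\Sigma$ one attaches a one-parameter subgroup
$\lambda$ of $G$, a connected component $\overline Z$ of $X^\lambda$, and an open
subset $Z\subseteq\overline Z$. Let $G^\lambda$ be the centralizer of $\lambda$.
Let $P\supseteq G^\lambda$ be the parabolic subgroup whose nilradical $\fu$ is the
sum of the positive weight spaces of $\lambda$ in $\fg$. Then the following hold.
\begin{enumerate}
\item[(S1)] $Z$ is the semistable locus in $\overline Z$ of an ample
$G^\lambda$-linearized line bundle.
\item[(S2)] The set $A$ of all $x$ with $\lim_{t\to0}\lambda(t)x\in Z$ is a smooth
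$P$-stable subvariety, and $\Sigma\simeq G\times^PA$. The limit map
$\rho\colon A\to Z$ is affine, and it is $P$-equivariant when $P$ acts on $Z$
through $G^\lambda$.
\item[(S3)] Along $Z$, the weights of $\lambda$ on $M$ and on the normal bundle
$N$ of $\Sigma$ in $X$ are negative.
\end{enumerate}
Along $Z$, the weights of $\lambda$ on $\Omega^1_A$ are nonpositive, and the part
of weight zero is $\Omega^1_Z$.

\subsection{Cohomology with supports in a stratum}
The next lemma is essentially due to Teleman \cite[Sections 2 and 7]{Te00}. We
prove it in the form in which we need it.

\begin{lemma} \label{lem:stratum}
Let $\Sigma=\Sigma_i$ and $U=U_i$. Then, for all $j$,
\begin{enumerate}[(a)]
\item $\sH^j_\Sigma(U;M)=0$; and \label{item:twisted}
\item $\sH^j_\Sigma(U)\simeq H^j(Z,\cK_{Z,G^\lambda})^{G^\lambda}$.
\label{item:untwisted}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a $P$-equivariant vector bundle on $A$ whose $\lambda$-weights along
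$Z$ are nonpositive, and let $E_0$ be the part of weight zero of $E|_Z$. We first
claim that restriction to $Z$ gives an isomorphism
\begin{equation} \label{eq:weightzero}
H^*([A/P],E)\simeq H^*(Z,E_0)^{G^\lambda}.
\end{equation}
Indeed, the left side is the abutment of the Hochschild--Serre spectral sequence
with terms $H^a(\fu,H^b(Z,\rho_*E))^{G^\lambda}$. The algebra $\rho_*\cO_A$ has
nonpositive weights, and its part of weight zero is $\cO_Z$. By the graded
Nakayama lemma, $\rho_*E$ has nonpositive weights and its part of weight zero is
$E_0$. The weights of $\fu^*$ are negative. So the part of weight zero of
$\bigwedge^a\fu^*\otimes\rho_*E$ is $E_0$ for $a=0$ and is zero for $a>0$. Since
$G^\lambda$-invariants have weight zero, this proves the claim.

Let $r$ be the codimension of $\Sigma$. The local cohomology of $\cK_X$ along
$\Sigma$ is the complex $\cK_X\otimes\cH^r_\Sigma(\cO_U)[-r]$. The sheaf
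$\cH^r_\Sigma(\cO_U)$ has an exhaustive increasing filtration with quotients
$S^lN\otimes\det N$, for $l\ge0$. The vector fields defined by $\fg$ are tangent
to $\Sigma$, so $\cK_X|_\Sigma$ has a finite filtration with quotients
$\bigwedge^eN^*\otimes\cK_\Sigma[e]$, for $0\le e\le r$. Cohomology commutes with
direct limits. It therefore suffices to study the invariant cohomology on $\Sigma$
of the complexes
\begin{equation} \label{eq:pieces}
S^lN\otimes\textstyle\bigwedge^{r-e}N\otimes\cK_\Sigma[e-r]
\end{equation}
and of their tensor products with $M$.

By (S2), this is the cohomology of their restrictions to $[A/P]$. The natural map
$\cK_\Sigma|_A\to\cK_{A,P}$ is a quasi-isomorphism. To see this, note that
$\Theta_\Sigma|_A/\Theta_A$ is the trivial bundle with fiber $\fg/\fp$, where
$\fp$ is the Lie algebra of $P$. The image of the section $\xi\cdot x$ in this
bundle is the class of $\xi$, which is a regular section with zero scheme
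$A\times\fp$.

Along $Z$, the complex $\cK_{A,P}$ has nonpositive weights, and its part of weight
zero is $\cK_{Z,G^\lambda}$. We now apply \eqref{eq:weightzero}, one level at a
time. By (S3), all weights become negative after tensoring with $M$, which gives
(\ref{item:twisted}). Without $M$, the weight zero occurs in \eqref{eq:pieces}
only for $l=0$ and $e=r$, which gives (\ref{item:untwisted}).
\end{proof}

\section{A depth estimate for affine quotients} \label{sec:depth}

The aim of this section is the following bound. The action is arbitrary; in
particular, we do not assume that there are stable points.

\begin{prop} \label{prop:depth}
Let $X$ be a smooth affine $G$-variety, let $\pi\colon X\to Y=\Spec\C[X]^G$ be the
quotient map, and let $\Delta\subseteq Y$ be a closed subset. Then
\[
\sH^j_{\pi^{-1}(\Delta)}(X)=0\quad\text{for } j<-\dim\Delta .
\]
\end{prop}

We obtain it by duality from a vanishing result in positive degrees. In order to
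apply duality, we approximate $[X/G]$ by an orbifold that is proper over $Y$.
Approximations of quotient stacks by means of large representations go back to
Totaro \cite{Tot99}. Proper approximations of quotient maps are used, for
constructible sheaves and Hodge modules, by Davison and Meinhardt \cite{DM20} and
by Kinjo \cite{Kin24}. Multiplying by $G/B$ to remove strictly semistable points
is a standard device, which also appears in \cite{Te00}.

\subsection{Vanishing in positive degrees}

\begin{lemma} \label{lem:positive}
Let $X$ be a smooth affine $G$-variety, let $F$ be a flag variety with an action
of $G$, and let $M$ be an ample $G$-linearized line bundle on $X'=X\times F$. Then
$\sH^j(X'^{\,\sst}(M))=0$ for $j>0$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim X'$, for all connected reductive groups at once. We
may assume that the semistable locus is not empty. The K\"unneth formula gives
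$H^b(X',\Omega^a_{X'})=0$ for $b>a$, and therefore $\sH^j(X')=0$ for $j>0$.

Let $\Sigma\subseteq U$ be an unstable stratum as in Lemma~\ref{lem:stratum}. By
(S3), every point of $\overline Z$ is unstable, so $\dim\overline Z<\dim X'$. A
component of the fixed locus of a one-parameter subgroup in a flag variety is
again a flag variety. Hence $\overline Z$ is the product of a smooth affine
variety and a flag variety. By (S1), the induction hypothesis and
Lemma~\ref{lem:stratum}(\ref{item:untwisted}), we have $\sH^j_\Sigma(U)=0$ for
$j>0$. The exact sequences
\[
\sH^j(U)\to\sH^j(U\setminus\Sigma)\to\sH^{j+1}_\Sigma(U)
\]
now allow us to remove the strata from $X'$ one after the other.
\end{proof}

\subsection{A proper approximation}

\begin{lemma} \label{lem:approx}
Let $X$ be a smooth affine $G$-variety and let $p\ge0$. There exist a flag variety
$F$ with an action of $G$ and an ample $G$-linearized line bundle $M$ on
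$X'=X\times F$ such that every semistable point is stable and the unstable locus
has codimension greater than $p$.
\end{lemma}

\begin{proof}
Embed $G$ in $\SL_e$ with $e\ge2$, and let $W$ be the space of matrices of size
$e\times(e+p)$. The points of rank $e$ in $\PP(W)$ are stable for $\SL_e$, hence
for $G$, and their complement has codimension $p+1$. Let $T\subseteq B$ be a
maximal torus and a Borel subgroup of $G$, and put $F:=\PP(W)\times G/B$.

Only finitely many nontrivial tori $S\subseteq T$ occur as the identity component
of the stabilizer in $T$ of a point of $X'$. Choose a character $\mu$ of $T$ such
that $L_\mu:=G\times^B\C_\mu$ is ample and no Weyl group conjugate $w\mu$ is
trivial on any of these tori. This is possible, because the second condition only
excludes finitely many proper subspaces. We take
\[
M:=\cO_X\boxtimes\cO(\ell)\boxtimes L_\mu\quad\text{with }\ell\gg0 .
\]
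By \cite[Proposition~2.18]{MFK94}, for large $\ell$ every point of $F$ that lies
over a stable point of $\PP(W)$ is stable for $\cO(\ell)\boxtimes L_\mu$. So the
unstable locus of $X'$ has codimension greater than $p$.

Suppose that some semistable point is not stable. Then the semistable locus
contains a closed orbit whose stabilizer is reductive and infinite. Hence there is
a semistable point $x'$ fixed by one of the tori $S$, and $S$ must act trivially
on the fiber of $M$ at $x'$. Every component of $(G/B)^S$ contains a $T$-fixed
point. So $S$ acts on this fiber by $\ell\nu+w\mu|_S$, where $w$ is in the Weyl
group and $\nu$ is one of the finitely many weights of $S$ in $W^*$. If $\nu=0$,
this character is nonzero by the choice of $\mu$. If $\nu\ne0$, it is nonzero
because $\ell$ is large. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:depth}}
We may assume that $\Delta\ne\emptyset$. Fix $j<-\dim\Delta$ and a level $p\ge0$.
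Take $X'$ and $M$ as in Lemma~\ref{lem:approx}. Let $\pi'\colon X'^{\,\st}\to Y'$
be the quotient, let $d:=\dim Y'$, and let $\phi\colon Y'\to Y$ be the natural
morphism, which is projective.

Put $\widetilde\Omega^a:=(\pi'_*\Omega^a_{\hor})^G$. \'Etale locally, $Y'$ is the
quotient of a smooth slice $Q$ by a finite group $\Gamma$, and
$\widetilde\Omega^a$ is the sheaf of invariants $(\Omega^a_Q)^\Gamma$. It is
therefore a maximal Cohen--Macaulay sheaf. It coincides with the sheaf of
reflexive $a$-forms on $Y'$ \cite[Section~1]{St77}. It follows that
\begin{equation} \label{eq:selfdual}
\widetilde\Omega^p\simeq R\mathcal{H}om\bigl(\widetilde\Omega^{d-p}[d],\,
\omega^\bullet_{Y'}\bigr),
\end{equation}
where $\omega^\bullet_{Y'}=\omega_{Y'}[d]$ is the dualizing complex. Indeed, both
sides are reflexive sheaves, and they agree on the smooth locus.

By Lemmas~\ref{lem:koszul}(\ref{item:horizontal}) and~\ref{lem:positive},
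\[
H^b(Y',\widetilde\Omega^a)=\sH^{b-a}(X'^{\,\st})_a=0\quad\text{for } b>a .
\]
Since $Y$ is affine, the complex $\cE:=R\phi_*\widetilde\Omega^{d-p}[d]$ has
cohomology only in degrees $\le -p$. By \eqref{eq:selfdual} and Grothendieck
duality for $\phi$,
\[
R\Gamma_{\phi^{-1}(\Delta)}(Y',\widetilde\Omega^p)\simeq
R\Hom_Y\bigl(\cE,\,R\underline{\Gamma}_\Delta\,\omega^\bullet_Y\bigr).
\]
The residual complex of $Y$ shows that
$R\underline{\Gamma}_\Delta\,\omega^\bullet_Y$ is concentrated in degrees
$\ge-\dim\Delta$. So the right side has cohomology only in degrees
$\ge p-\dim\Delta$. Writing $D':=\pi^{-1}(\Delta)\times F$, we obtain
\[
\sH^j_{D'\cap X'^{\,\st}}(X'^{\,\st})_p
=H^{j+p}_{\phi^{-1}(\Delta)}(Y',\widetilde\Omega^p)=0 .
\]
The set $D'\setminus X'^{\,\st}$ has codimension greater than $p$ in $X'$, and
$j<0$. So $\sH^j_{D'\setminus X'^{\,\st}}(X')_p=0$ by \eqref{eq:codim}. The two
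vanishing statements together give $\sH^j_{D'}(X')_p=0$. By
Lemma~\ref{lem:koszul}(\ref{item:summand}), $\sH^j_{\pi^{-1}(\Delta)}(X)_p=0$.
As $p$ was arbitrary, the proposition is proved. \qed

\section{Proof of Theorem~\ref{thm:extension}} \label{sec:proof}

We return to the setting of Theorem~\ref{thm:extension}. Replacing $G$ by $G^0$
does not change $X^{\sst}$, $X^{\st}$ or $X^{\uni}$. It replaces $Y$ by a finite
cover, so it does not change $c$ either. Taking invariants under $G/G^0$ is exact.
We may therefore assume that $G$ is connected. We put
\[
g:=\dim G,\qquad n:=\dim Y=\dim X-g,\qquad \Delta:=Y\setminus Y^{\st},\qquad
C:=X\setminus X^{\st},
\]
so that $\dim\Delta=n-c$ and $C\cap X^{\sst}=\pi^{-1}(\Delta)$. We write
$\cF:=\cK_X\otimes L$, and view it as a complex on $X\times\fg$.

\subsection{Supports along the nilpotent cone}

\begin{prop} \label{prop:nilcone}
For $j<c-n$ we have
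\[
H^j_{C\times\fg}(X\times\fg,\cF)^G=0\qquad\text{and}\qquad
H^j_{C\times\cN}(X\times\fg,\cF)^G=0 .
\]
\end{prop}

\begin{proof}
Applying Lemma~\ref{lem:stratum}(\ref{item:twisted}) to each stratum gives
$\sH^j_{X\setminus X^{\sst}}(X;L)=0$ for all $j$. Hence
\[
\sH^j_C(X;L)\simeq\sH^j_{\pi^{-1}(\Delta)}(X^{\sst};L)
=H^j_\Delta\bigl(Y,(\pi_*\cF)^G\bigr).
\]
For the first assertion it is thus enough to show that the quasi-coherent sheaves
$\cH^j_\Delta((\pi_*\cF)^G)$ vanish for $j<-\dim\Delta$. We check this on the
affine open set $Y_f=X_f\git G$ defined by a section $f\in H^0(X,L^m)^G$ with
$m>0$.

Let $\widetilde X$ be the set of vectors $v$ in the total space of $L|_{X_f}$ with
$v^m=f$. Then $\widetilde X\to X_f$ is a finite \'etale equivariant cover, on which
$L$ becomes equivariantly trivial. So $\cF$ pulls back to $\cK_{\widetilde X}$, and
the trace map makes $\cF|_{X_f}$ a direct summand of the direct image of
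$\cK_{\widetilde X}$. The morphism $\widetilde X\git G\to Y_f$ is finite, so the
preimage of $\Delta$ has dimension at most $\dim\Delta$. The required vanishing
follows from Proposition~\ref{prop:depth}, applied to the components of
$\widetilde X$.

For the second assertion, let $D\subseteq X\times\fg$ be closed and $G$-stable,
and let $h\in\C[\fg]^G$. There is an exact sequence of $G$-modules
\[
H^{j-1}_D(X\times\fg,\cF)[h^{-1}]\to H^j_{D\cap\{h=0\}}(X\times\fg,\cF)\to
H^j_D(X\times\fg,\cF).
\]
Because $h$ is invariant, inverting $h$ commutes with taking invariants. So the
vanishing of the invariants in all degrees $j<c-n$ passes from $D$ to
$D\cap\{h=0\}$. The cone $\cN$ is cut out by finitely many invariants. Starting
from $D=C\times\fg$, we therefore reach $C\times\cN$ in finitely many steps.
\end{proof}

\subsection{Supports at the origin}
The next lemma is the only step in the proof of Theorem~\ref{thm:extension} which
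uses that $L$ is the anticanonical bundle.

\begin{lemma} \label{lem:origin}
Let $U\subseteq X$ be a $G$-stable open subset. There are isomorphisms of
$G$-modules
\[
H^{i+k-n}_{(C\cap U)\times\{0\}}(U\times\fg,\cF)_{n-k}\simeq
H^i_{C\cap U}\bigl(U,\textstyle\bigwedge^k\TT\bigr),
\]
which are compatible with restriction to smaller open subsets.
\end{lemma}

\begin{proof}
The local cohomology of $\C[\fg]$ at the origin is concentrated in degree $g$,
where it equals $\bigoplus_{b\ge0}S^b\fg\otimes\det\fg$. The $b$-th summand has
level $-g-b$, and linear functions on $\fg$ act by derivations. Since $G$ is
connected and reductive, $\det\fg$ is trivial. Consequently, the local cohomology
of $\cF$ along $X\times\{0\}$ is represented by the complex on $X$ which has
\[
\Omega^a_X\otimes L\otimes S^b\fg\quad\text{in degree } g-a
\text{ and level } a-g-b .
\]
The level is $n-k$ exactly when $a=\dim X-(k-b)$. In that case
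$\Omega^a_X\otimes L\simeq\bigwedge^{k-b}\Theta_X$, and the degree is $k-n-b$.
Under this identification, contraction with a vector field becomes exterior
multiplication by it, up to sign. So the part of level $n-k$ is
$(\bigwedge^k\TT)[n-k]$. Taking cohomology with supports in $C\cap U$ gives the
lemma.
\end{proof}

\subsection{End of the proof}
Let $X^\circ:=X\setminus X^{\uni}$ and $C^\circ:=C\cap X^\circ$. Suppose that
$i+k<c$, and put $j:=i+k-n$. Consider the commutative diagram
\[
\begin{CD}
H^j_{C\times\{0\}}(X\times\fg,\cF)^G @>>> H^j_{C\times\cN}(X\times\fg,\cF)^G\\
@VVV @VVV\\
H^j_{C^\circ\times\{0\}}(X^\circ\times\fg,\cF)^G @>>>
H^j_{C^\circ\times\cN}(X^\circ\times\fg,\cF)^G .
\end{CD}
\]
The section $\xi\cdot x$ has no zero on $X^\circ\times(\cN\setminus\{0\})$. So its
Koszul complex is exact in a neighborhood of this set, and the bottom arrow is an
isomorphism. The upper right corner is zero by Proposition~\ref{prop:nilcone}.
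Hence the left vertical arrow is zero. By Lemma~\ref{lem:origin}, this means that
the second map in the exact sequence
\[
H^i_{X^{\uni}}\bigl(X,\textstyle\bigwedge^k\TT\bigr)^G\to
H^i_{C}\bigl(X,\textstyle\bigwedge^k\TT\bigr)^G\to
H^i_{C^\circ}\bigl(X^\circ,\textstyle\bigwedge^k\TT\bigr)^G
\]
is zero. So the first map is surjective. If in addition $i+k<u$, then its source
vanishes by \eqref{eq:codim}. This completes the proof of
Theorem~\ref{thm:extension}. \qed

\begin{remark}
Suppose that $X^{\sst}=X^{\fr}\neq\emptyset$, so that $Y$ is smooth. Then
Theorem~\ref{thm:extension} gives
$H^i(Y,\bigwedge^k\Theta_Y)\simeq H^i(X,\bigwedge^k\TT)^G$ whenever
$i+k\le u-2$. By the Hochschild--Kostant--Rosenberg decomposition, this computes
the Hochschild cohomology of $Y$ in degrees up to $u-2$ in terms of $X$.
\end{remark}

\section{The corollaries and some examples} \label{sec:applications}

\subsection{Proof of Corollary~\ref{cor:linear}}
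The character $\det V$ has finite order. So every vector is semistable, and
$Y=\Spec\C[V]^G$. The general orbit is closed and has trivial stabilizer, so
$Y^{\st}\ne\emptyset$. Condition (R3) holds because the vectors in $V^{\uni}$ have
infinite stabilizers.

We check (R2). The set $Y\setminus Y^{\st}$ is the union of the Luna strata with
infinite stabilizer. Let $\Delta_0$ be one of its irreducible components. Let $H$
be the stabilizer of a point of the closed orbit over a general point of
$\Delta_0$, and write the slice representation as $W=W^H\oplus W'$. Then
$\dim\Delta_0=\dim W^H$ and $\dim Y=\dim V-\dim G=\dim W-\dim H$, so that
\[
\codim\Delta_0=\dim W'-\dim H .
\]
A vector $w\in W'$ has infinite stabilizer if and only if the map $\fh\to W'$,
$\xi\mapsto\xi\cdot w$, is not injective. These vectors form a nonempty
determinantal cone, whose codimension is at most $\dim W'-\dim H+1$. By the slice
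theorem, the vectors of $V$ with infinite stabilizer then form a set of
codimension at most $\codim\Delta_0+1$. Hence $\codim\Delta_0\ge4$.

Finally, $Y^{\st}\setminus Y^{\fr}$ has codimension at least $3$ by assumption.
Together with (R2) this gives (R1), and Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Corollary~\ref{cor:versal}}
By the Akizuki--Nakano theorem $H^2(X,\Theta_X)=0$, so the formal semiuniversal
deformation of $X$ has a smooth base. Since $G$ is reductive, the action of $G$ on
$X$ extends to this deformation \cite{Ri80}. Restricting to the fixed locus in the
base, we get an equivariant formal deformation $\mathcal X$ of $X$ over a power
series ring $R$ with tangent space $H^1(X,\Theta_X)^G$.

Taking invariants preserves flatness and commutes with base change. So the sheaf
$(\pi_*\cO_{\mathcal X}|_{X^{\sst}})^G$ defines a formal deformation of $Y$ over
$R$. After restriction to $Y^{\fr}$, its Kodaira--Spencer map is the natural map
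$H^1(X,\Theta_X)^G\to H^1(X^{\fr},\TT)^G$. It is therefore the isomorphism of
Section~\ref{sec:formal}. Let $R_Y$ be the base ring of the semiuniversal
deformation of $Y$. A classifying homomorphism $R_Y\to R$ is then bijective on
cotangent spaces. Since $R$ is a power series ring, it is an isomorphism. \qed

\subsection{Examples}

\begin{example} \label{ex:sharp}
A singular affine hypersurface is not rigid. In each of the following cases $X$
is a $G$-module, $Y$ is a quadric cone, and exactly one of the three bounds in
Theorem~\ref{thm:main} is missed, by one.
\begin{enumerate}[(a)]
\item $G=\{\pm1\}$ acts on $\C^2$. Here $Y\setminus Y^{\fr}$ has codimension $2$.
\item $G=\Gm$ acts on $\C^4$ with weights $1,1,-1,-1$. Here
$Y\setminus Y^{\st}=Y\setminus Y^{\fr}$ is the vertex, which has codimension $3$.
\item $G=\SL_2$ acts on the matrices of size $2\times4$, and $Y$ is the cone over
the Pl\"ucker quadric. Here $Y\setminus Y^{\fr}$ is the vertex, which has
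codimension $5$. The unipotent locus consists of the matrices of rank at most $1$,
and has codimension $3$.
\end{enumerate}
Cases (a) and (b) also show that both bounds in Corollary~\ref{cor:linear} are
optimal. The Hirzebruch surface $\mathbb{F}_2$ is not rigid, although it is a free
quotient of $\C^4$ by a torus for a suitable character. So
Theorem~\ref{thm:main} does not hold for arbitrary linearizations.
\end{example}

\begin{example}[Binary forms]
Let $V$ be the space of binary forms of degree $d$, and let $G$ be the image of
$\SL_2$ in $\GL(V)$. We claim that $\Spec\C[V]^G$ has no nontrivial first order
deformations if $d=7$ or $d\ge9$.

A form with infinite stabilizer is of the shape $l^d$ or $(l_1l_2)^{d/2}$, with
linear forms $l,l_1,l_2$. These forms lie in codimension at least $d-2\ge5$. The
other forms with nontrivial stabilizer lie in finitely many sets $G\cdot V^h$,
where $h\neq1$ is the image of a diagonal matrix with entries $\zeta,\zeta^{-1}$.
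We have $\dim G\cdot V^h\le\dim V^h+2$, so it suffices to see that
$\codim V^h\ge5$. The eigenvalues of $h$ on the monomials are
$\zeta^d,\zeta^{d-2},\ldots,\zeta^{-d}$, and no two consecutive ones are equal to
$1$. This settles the case $d\ge9$. Let $d=7$. If $\zeta^4=1$, then $V^h=0$.
Otherwise $\zeta^2$ has order at least $3$, and $h$ fixes at most three of the
eight monomials. The claim now follows from Corollary~\ref{cor:linear}.

For $d=7$ the non-stable forms have codimension $3$, so this case is not covered
by the direct extension of Schlessinger's argument.
\end{example}

\appendix
\section{A smooth Fano quotient that is not rigid}

We show by an explicit computation that the rigidity of smooth toric Fano
varieties does not extend to non-abelian groups without a hypothesis such as (R3).
The construction uses the classical presentation of a quadric in an even number
of variables as a quotient by a special linear group, which goes back to Weyl; see
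\cite{Ma22}.

\begin{prop} \label{prop:fourfold}
There exist a connected reductive group $G$ of dimension $14$ and a $G$-module $V$
of dimension $18$ such that $V^{\sst}=V^{\fr}$ and the anticanonical quotient $Y$
is a smooth Fano fourfold with $H^1(Y,\Theta_Y)\ne0$.
\end{prop}

\subsection{The module}
The notation in this appendix is independent of that in the preceding sections.
Let $A,E,R$ be vector spaces of dimensions $2,2,3$, each with a fixed volume form.
Let $H:=\GL(E)\times\Gm\times\Gm$, and let $\delta,s,t$ be the determinant of the
first factor and the projections to the other two. These characters form a basis
of the character group of $H$. We let $H$ act trivially on $A$, and we put
\begin{align*}
U&:=\Hom(E,A)\otimes s,\\
G&:=\{(k,h)\in\GL(R)\times H : \det k=(s^3\delta^{-2})(h)\},\\
V&:=\Hom(R,U)\oplus R\oplus(E\otimes t)\oplus s .
\end{align*}
The group $G$ is an extension of $H$ by $\SL(R)$. We have $\det U=s^4\delta^{-2}$,
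and therefore $\det V=s^4t^2\delta$.

Write an element of $V$ as $(B,\eta,e,w)$. By the first fundamental theorem, the
invariants of $\SL(R)$ are generated by the coordinates of $e$, of $w$, and of
\[
p:=\textstyle\bigwedge^3B\in U^*\otimes s=\Hom(A,E),\qquad q:=B\eta\in U .
\]
They satisfy $\tr(qp)=0$. The pairs $(B,\eta)$ over a given solution $(p,q)$ of
this equation with $p\ne0$ form a single free $\SL(R)$-orbit. Indeed, $B$ is then
an isomorphism of $R$ onto the hyperplane $p^\perp\subseteq U$ with prescribed
determinant, and $\eta=B^{-1}q$.

Applying the first fundamental theorem again, we find that the invariants of
$\SL(R)\times\SL(E)$ are generated by the coordinates of the following
expressions.
\[
\begin{array}{c|cccccc}
 & x:=qe\in A & y:=p(\cdot)\wedge e\in A^* & \det p & \det q &
 M:=qp\in\mathfrak{sl}(A) & w\\ \hline
\text{weight} & st & \delta t & \delta & s^2\delta^{-1} & s & s
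\end{array}
\]

\subsection{The quotient}

\begin{lemma} \label{lem:semistable}
A vector of $V$ is semistable if and only if $x\ne0$, $y\ne0$ and $(M,w)\ne0$.
\end{lemma}

\begin{proof}
Consider a monomial of degrees $a_1,\ldots,a_5$ in $x$, $y$, $\det p$, $\det q$
and $(M,w)$, respectively. It has weight $(\det V)^m$ if and only if
\[
a_1+a_2=2m,\qquad a_2+a_3-a_4=m,\qquad a_1+2a_4+a_5=4m .
\]
The solution $(1,1,0,0,3)$ with $m=1$ shows that the conditions of the lemma are
sufficient.

Conversely, suppose that such a monomial with $m>0$ does not vanish at our vector.
The equations imply that $a_1+a_2$, $a_2+a_3$, $a_1+a_4$ and $a_4+a_5$ are
positive. The first inequality gives $e\ne0$. Then $\det p\neq0$ implies $y\ne0$,
so the second gives $y\ne0$, and in particular $p\ne0$. Likewise $\det q\ne0$
implies $x\ne0$ and $M\ne0$. So the last two inequalities give $x\ne0$ and
$(M,w)\ne0$.
\end{proof}

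\begin{proof}[Proof of Proposition~\ref{prop:fourfold}]
Let $\Pi:=\PP(A)\times\PP(A^*)\times\PP(\mathfrak{sl}(A)\oplus\C)\simeq
\PP^1\times\PP^1\times\PP^3$, and put
\[
Y':=\{([x],[y],[M:w])\in\Pi : M(\ker y)\subseteq\C x\}.
\]
This is the zero set of a trilinear form $\Phi$ in which $w$ does not appear. For
fixed $[x]$ and $[y]$, the form $\Phi$ is a nonzero linear function of $M$. So
$Y'$ is a $\PP^2$-bundle over $\PP^1\times\PP^1$. By adjunction, it is a smooth
Fano fourfold with anticanonical bundle $\cO(1,1,3)$.

By Lemma~\ref{lem:semistable}, the invariants above define a $G$-invariant
morphism $V^{\sst}\to\Pi$. It takes values in $Y'$, because $p$ maps $\ker y$ into
$\C e$. We claim that the fiber over each point of $Y'$ is a single free orbit.
The weights $st$, $\delta t$ and $s$ form a basis of the character group of $H$,
and $p\ne0$ on $V^{\sst}$. So it suffices to show the following: given $x\ne0$,
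$y\ne0$ and $M$ with $M(\ker y)\subseteq\C x$, the triples $(p,q,e)$ that produce
them form a single free $\SL(E)$-orbit.

Choose a basis $v_1,v_2$ of $A$ with $y(v_1)=0$ and $y(v_2)=1$. Then $(p(v_2),e)$
must be a basis of $E$ of determinant $1$, and $\SL(E)$ acts simply transitively
on such bases. Once this basis is fixed, $q$ is determined by $qe=x$ and
$qp(v_2)=Mv_2$. Moreover $p(v_1)=\beta e$, where $\beta$ is determined by
$Mv_1=\beta x$. Conversely, these formulas define a triple that produces
$(x,y,M)$. This proves the claim. It follows that $V^{\sst}=V^{\fr}$ and that
$Y\to Y'$ is bijective. Since $Y'$ is normal, $Y\simeq Y'$.

It remains to show that $Y$ is not rigid. The bundle $\Theta_\Pi(-1,-1,-1)$ has no
cohomology, because each of its three summands has a factor $\cO_{\PP^1}(-1)$.
Hence $H^0(Y,\Theta_\Pi|_Y)=H^0(\Pi,\Theta_\Pi)$, and the normal bundle sequence
gives an exact sequence
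\[
H^0(\Pi,\Theta_\Pi)\to H^0(\Pi,\cO(1,1,1))/\C\Phi\to H^1(Y,\Theta_Y).
\]
The first map is surjective only if the orbit of $\Phi$ under
$\GL_2\times\GL_2\times\GL_4$ is open. View trilinear forms as matrices of size
$4\times4$ by grouping the first two factors. The matrix of $\Phi$ is singular,
because $w$ does not appear in $\Phi$, and so is every matrix in its orbit. The
orbit is therefore not open, and $H^1(Y,\Theta_Y)\ne0$.
\end{proof}

\begin{thebibliography}{BBFPR23}

\bibitem[Al95]{Al95}
K.~Altmann, \emph{Minkowski sums and homogeneous deformations of toric
varieties}, Tohoku Math. J. (2) \textbf{47} (1995), 151--184.

\bibitem[BB96]{BB96}
F.~Bien and M.~Brion, \emph{Automorphisms and local rigidity of regular
varieties}, Compositio Math. \textbf{104} (1996), 1--26.

\bibitem[BBFPR23]{BBFPR23}
P.~Belmans, A.-M.~Brecan, H.~Franzen, G.~Petrella, and M.~Reineke, \emph{Rigidity
and Schofield's partial tilting conjecture for quiver moduli}, arXiv:2311.17003,
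2023.

\bibitem[CK19]{CK19}
J.~A.~Christophersen and J.~O.~Kleppe, \emph{Comparison theorems for deformation
functors via invariant theory}, Collect. Math. \textbf{70} (2019), 1--32.

\bibitem[Co95]{Co95}
D.~A.~Cox, \emph{The homogeneous coordinate ring of a toric variety},
J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[dFH11]{dFH11}
T.~de Fernex and C.~D.~Hacon, \emph{Deformations of canonical pairs and Fano
varieties}, J. Reine Angew. Math. \textbf{651} (2011), 97--126.

\bibitem[DM20]{DM20}
B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a
quiver with potential, and quantum enveloping algebras}, Invent. Math.
\textbf{221} (2020), 777--871.

\bibitem[HL15]{HL15}
D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer.
Math. Soc. \textbf{28} (2015), 871--912.

\bibitem[HR74]{HR74}
M.~Hochster and J.~L.~Roberts, \emph{Rings of invariants of reductive groups
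acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974),
115--175.

\bibitem[Kin24]{Kin24}
T.~Kinjo, \emph{Decomposition theorem for good moduli morphisms}, preprint, 2024.

\bibitem[Kir84]{Kir84}
F.~C.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic
geometry}, Mathematical Notes, vol.~31, Princeton University Press, 1984.

\bibitem[Lu73]{Lu73}
D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33}
(1973), 81--105.

\bibitem[Ma22]{Ma22}
D.~Mallory, \emph{Homogeneous coordinate rings as direct summands of regular
rings}, arXiv:2206.03621, 2022.

\bibitem[MFK94]{MFK94}
D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric invariant theory}, third
ed., Springer-Verlag, Berlin, 1994.

\bibitem[Po70]{Po70}
V.~L.~Popov, \emph{Stability criteria for the action of a semisimple group on a
factorial manifold}, Math. USSR Izv. \textbf{4} (1970), 527--535.

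\bibitem[Ri80]{Ri80}
D.~S.~Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans. Amer.
Math. Soc. \textbf{257} (1980), 217--226.

\bibitem[Sc71]{Sc71}
M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math.
\textbf{14} (1971), 17--26.

\bibitem[St77]{St77}
J.~H.~M.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology},
Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977,
pp.~525--563.

\bibitem[Te00]{Te00}
C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. (2)
\textbf{152} (2000), 1--43.

\bibitem[Tor20]{Tor20}
S.~Torres, \emph{Bott vanishing using GIT and quantization}, arXiv:2003.10617,
2020.

\bibitem[Tot99]{Tot99}
B.~Totaro, \emph{The Chow ring of a classifying space}, Algebraic $K$-theory
(Seattle, WA, 1997), Proc. Sympos. Pure Math., vol.~67, Amer. Math. Soc., 1999,
pp.~249--281.

\bibitem[Tot12]{Tot12}
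B.~Totaro, \emph{Jumping of the nef cone for Fano varieties}, J. Algebraic Geom.
\textbf{21} (2012), 375--396.

\end{thebibliography}
\end{document}
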